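\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sN}{\mathsf N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bze}{{\boldsymbol\zeta}}
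\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\iip}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{\bf Higher order fluctuation fields\\ with singular test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayala, Carinci and Redig found the equilibrium scaling limit of the $k$-th order fluctuation fields of self-dual particle systems for smooth test functions. We integrate these fields in time and allow arbitrary sequences of test functions, asking only for bounded variance and localization in space. The possible limits are exactly the sums of two terms: Wick powers of the Ornstein--Uhlenbeck process tested in $H^{-1}$, and stochastic integrals of the fields of order less than $k$ against independent Brownian motions. We deduce the limit of the field on every diagonal, for every order and dimension. A new white noise appears from codimension two on, with a logarithmic correction in codimension two. All results also hold for non-gradient speed-change exclusion processes.
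\end{abstract}

\tableofcontents

\section{Introduction}

For a particle system on $\Z^d$ that conserves the number of particles, the basic object of equilibrium fluctuation theory is the density field
\[
\X^{(n,1)}_t(\varphi)=n^{-d/2}\sum_{x\in\Z^d}\varphi(x/n)\,(\eta_x(n^2t)-\rho).
\]
In many reversible models it converges to a stationary Ornstein--Uhlenbeck process $\X$ \cite[Chapter 11]{KL}. Ayala, Carinci and Redig \cite{ACR} replaced $\eta_x-\rho$ by an orthogonal duality polynomial of degree $k$, indexed by $k$ sites. They proved, for independent walkers, exclusion and inclusion, that the resulting field converges when it is tested against a fixed Schwartz function. The limit solves a martingale problem whose quadratic variation involves the field of order $k-1$. They proposed this as a step towards non-linear fields, which correspond to test functions concentrated on a diagonal such as $x_1=\dots=x_k$.

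For $k=2$ and $d=1$ the time integral of the diagonal field of the exclusion process converges to the Wick square of $\X$. This is due to Assing \cite{Ass}; see also Gon\c{c}alves and Jara \cite{GJ13,GJ19}. Covariances of diagonal fields of higher order were estimated in \cite{ACR18}. Chen and Sau \cite{CS} treat differently centred fields of all orders, again for smooth test functions. For non-gradient exclusion on the torus, where duality is not available, smooth test functions were treated by Funaki \cite{Fun} for $k=1$ and by Gu and Zhou \cite{GZ} for $k=2$. Test functions concentrated at one point give additive functionals. Their limits for non-gradient exclusion are known from \cite{KV,GJ13} and, in the critical cases, from Gu, Yang and Zhao \cite{GYZ}.

In this paper we remove all regularity assumptions on the test functions, and we treat the self-dual models together with non-gradient exclusion. Theorem \ref{main} describes the set of all limits of time-integrated fields of order at most $k$, and identifies the limit through second moments. The limit is a functional of $\X$ exactly when the test functions converge strongly in $H^{-1}$. Otherwise an independent noise appears, and the recursive structure of \cite{ACR} persists: the quadratic variation is a sum of squares of fields of order less than $k$. Theorem \ref{diag} gives the limit on every diagonal. For instance, for $d=2$, $e\neq0$ and $\bar\eta_x=\eta_x-\rho$, the process
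\[
\frac1{\sqrt{\log n}}\int_0^t\sum_{x\in\Z^2}\varphi(x/n)\,\bar\eta_x(n^2s)\,\bar\eta_{x+e}(n^2s)\,ds
\]
converges to a Brownian motion independent of $\X$. Its variance at time $1$ is $v^2\|\varphi\|_{L^2}^2/(\pi\sqrt{\det\sD})$, where $v$ is the variance of $\eta_0$ and $\sD$ is the diffusion matrix. All results concern equilibrium under a product measure, and we obtain no rates of convergence.

Several ideas are borrowed. The martingale approximation is that of Kipnis and Varadhan \cite{KV}. Lemma \ref{twoscale} is a version for several clusters of the gradient replacement of Varadhan \cite{Var,FUY}. We prove it degree by degree, in the spirit of Landim and Yau \cite{LY}, by a two-scale compactness argument \cite{All}. Two-scale expansions of the resolvent in degrees one and two appear in \cite{GYZ}. We also use the perturbation series of Meyers \cite{Mey} and the convergence in varying Hilbert spaces of \cite{KS}.

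Section 2 defines the models and Section 3 the fields. Section 4 introduces the cluster process, which determines the constants in the limits. Section 5 states the results, and Sections 6 and 7 prove them. The appendix collects estimates on polynomials.

\section{The models}

\subsection{The infinite configuration process}

Fix $\sigma\in\{-1,0,1\}$ and $\alpha>0$, with $\alpha$ an integer if $\sigma=-1$. A configuration $\eta\in\{0,1,\dots\}^{\Z^d}$ is \emph{admissible} if $\sigma\ge0$, or if $\eta_x\le\alpha$ for all $x$. Let $p\ge0$ be an even function on $\Z^d\setminus\{0\}$ whose support is finite and generates $\Z^d$. A \emph{bond} is a pair $b=\{x,y\}$ with $p(y-x)>0$. Write $\tau_x$ for translation by $x$, and $\eta^{x,y}$ for the configuration after a jump from $x$ to $y$. The generator is
\[
\cL u(\eta)=\sum_{x,y}c_{x,y}(\eta)\,\big(u(\eta^{x,y})-u(\eta)\big),\qquad
c_{x,y}=a_{x,y}\;p(y-x)\,\eta_x(\alpha+\sigma\eta_y).
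\]
We assume one of the following.
\begin{description}
\item[(SD)] $a\equiv1$. These are the self-dual models of \cite{ACR}: exclusion, independent walkers and inclusion, for $\sigma=-1,0,1$. We put $\theta=1$.
\item[(SC)] $\sigma=-1$, and $a_{x,y}=a_{y,x}=\tau_xa_{0,y-x}$ is a local function that does not depend on $\eta_x,\eta_y$, with $0<\theta\le a_{x,y}\le1$. These are speed-change exclusion processes, in general non-gradient.
\end{description}
Let $\nu=\nu_\rho$ be the product of binomial, Poisson or negative binomial laws with mean $\rho>0$ and variance $v=\rho(1+\sigma\rho/\alpha)>0$. As in \cite{ACR}, $\eta(t)$ is the stationary reversible process with marginal $\nu$. We write $\E$ for expectations, and $\ip{\cdot,\cdot}$, $\|\cdot\|$ for the inner product and norm of $L^2(\nu)$. Put
\[
\Gamma(u,u')=\cL(uu')-u\cL u'-u'\cL u,\qquad \cE(u,u')=\tfrac12\E\,\Gamma(u,u').
\]
A repeated argument is written once. The subscript $b$ means that only jumps along $b$ are kept, and the superscript $0$ means that $a$ is replaced by $1$. Thus $\theta\cE^0\le\cE\le\cE^0$.

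\subsection{The finite configuration processes}

Let $\Omega_k$ be the set of admissible configurations $\xi$ with $|\xi|=k$ particles, and $\Omega_f=\bigcup_{k\ge1}\Omega_k$. The generator $\cL^0$ defines an irreducible chain on $\Omega_k$, with rates $c^0(\xi,\xi')$. It is reversible for the measure $\mu$ given by
\[
\Pi(m)=\prod_{l=0}^{m-1}\Big(1+\frac{\sigma l}\alpha\Big),\qquad
\Pi(\xi)=\prod_z\Pi(\xi_z),\qquad
\mu(\xi)=\prod_z\frac{\Pi(\xi_z)}{\xi_z!\,v^{\xi_z}} .
\]
A function of $\xi$ is also read as a symmetric function of $\bx\in(\Z^d)^k$, through $\xi=\sum_i\delta_{x_i}$.

\subsection{Orthogonal polynomial self-duality}

For finite admissible $\xi$ let
\[
D(\xi)=\prod_zd(\xi_z,\eta_z),\qquad
d(m,\eta)=\sum_{i=0}^m\binom mi(-\rho)^{m-i}\,\frac{\eta(\eta-1)\cdots(\eta-i+1)}{\Pi(i)},
\]
and let $D(\xi)=0$ for other $\xi$. These are products of Krawtchouk, Charlier or Meixner polynomials, normalized by $\int D(\xi)\,d\nu_{\rho'}=(\rho'-\rho)^{|\xi|}$. They form an orthogonal basis of $L^2(\nu)$ with $\|D(\xi)\|^2=1/\mu(\xi)$, and they are self-duality functions for each $\cL^0_b$ \cite{FG,RS}. With $\check u(\xi)=\ip{u,D(\xi)}$ this gives
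\begin{equation}\label{dual}
\|u\|^2=\sum_\xi\mu(\xi)\check u(\xi)^2,\qquad
\cE^0(u)=\frac12\sum_{\xi,\xi'}\mu(\xi)c^0(\xi,\xi')\big(\check u(\xi')-\check u(\xi)\big)^2,
\end{equation}
and the second identity holds bond by bond.

Let $\cP_K$ be the closed span of the $D(\xi)$ with $|\xi|\le K$, and $P_K$ the orthogonal projection onto it. Then $P_K$ commutes with $\cL^0$, and $\cL$ maps $\cP_K$ boundedly into $\cP_{K+K_0}$, where $K_0$ is the degree of $a$. Local polynomials are a core for $\cL$. In case (SD) this holds because $\cL$ is bounded on the invariant subspaces $\cP_K$; for (SC) see \cite{Lig}.

\section{Fluctuation fields}

For a square summable $f$ on $n^{-1}\Z^{kd}$, the field of order $k$ is
\[
\X^{(n,k)}(f)=n^{-kd/2}\sum_{\bx}f(\bx/n)\,\Pi(\bx)D(\bx),
\]
and $\X_t^{(n,k)}(f)$ is its value at $\eta(n^2t)$. Up to a constant factor this is the field of \cite{ACR}. It depends only on the symmetrization of $f$. Every mean zero $F\in\cP_k$ has the form $\sum_{j=1}^k\X^{(n,j)}(f^{(j)})$ with symmetric $f^{(j)}$. We write $\Pi f$ for the function $\bx/n\mapsto\Pi(\bx)f(\bx/n)$.

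\paragraph{Norms.} Let $\sD$ be the diffusion matrix, defined in \eqref{GK} below. On $\R^{kd}$ put $A=\sum_{i=1}^k\nabla_i\cdot\sD\nabla_i$ and $\|f\|_{H^s}=\|(1-A)^{s/2}f\|_{L^2}$. We identify a function on $n^{-1}\Z^{kd}$ with its interpolation whose Fourier transform is supported in $[-\pi n,\pi n]^{kd}$. Then $\int ff'=n^{-kd}\sum ff'$, and the norms $H^s$ are uniformly equivalent to their lattice versions. On configuration space let
\[
R_n=(1-n^2\cL)^{-1},\qquad \|u\|_+^2=\|u\|^2+n^2\cE(u),\qquad
\|F\|_-=\|R_nF\|_+=\sup_{\|V\|_+\le1}\ip{F,V}.
\]
For $\|\cdot\|_\pm$ the projections $P_K$ and $1-P_K$ have norm at most $\theta^{-1/2}$. Fix $T>0$. The spectral theorem and Lemma \ref{ext} give, uniformly in $n$,
\begin{equation}\label{var}
\E\Big(\int_0^TF(\eta(n^2s))\,ds\Big)^2\asymp\|F\|_-^2\asymp\sum_{j=1}^k\|\Pi f^{(j)}\|_{H^{-1}}^2 .
\end{equation}
Let $M^u$ be the Dynkin martingale of $u(\eta(n^2t))$. Its bracket is $\int_0^tn^2\Gamma(u)\,ds$; here and below we omit the argument $\eta(n^2s)$. If $\hat M^u$ is the same martingale for the process reversed at $T$, then \cite{LZ}
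\begin{equation}\label{fb}
-2\int_0^tn^2\cL u\,ds=M^u_t+\hat M^u_T-\hat M^u_{T-t}.
\end{equation}
Taking $u=R_nF$ and using Doob's inequality, we get for all $F\in L^2(\nu)$
\begin{equation}\label{max}
\E\sup_{t\le T}\Big(\int_0^tF\,ds\Big)^2\le C_T\|F\|_-^2 .
\end{equation}

A sequence $u_n\in\cP_K$ is \emph{localized} for one of the norms $\|\cdot\|$, $\|\cdot\|_\pm$ if it is bounded and has the following property. For every $\eps>0$ there are $\Lambda<\infty$ and $u_n'\in\cP_K$, depending only on the sites $|x|\le\Lambda n$, such that $u_n-u_n'$ has norm at most $\eps$ for large $n$.

\paragraph{The limiting fields.} Let $\sP$ be the law of white noise of variance $v$ on $\R^d$. Let $\X$ be the stationary Ornstein--Uhlenbeck process with marginal $\sP$ for which
\begin{equation}\label{OU}
N_t(h)=\X_t(h)-\X_0(h)-\int_0^t\X_s(Ah)\,ds
\end{equation}
is a continuous martingale with bracket $2vt\int\nabla h\cdot\sD\nabla h$. Let $\X^{(k)}_t$ be its $k$-th Wick tensor power, with $\X^{(0)}=1$. Thus $\X^{(k)}_t(h^{\otimes k})$ is the monic Hermite polynomial of degree $k$ in the Gaussian variable $\X_t(h)$. The proof of \eqref{max} applies to $\X$, so $\int_0^t\X_s^{(k)}(f)\,ds$ extends by continuity to all $f\in H^{-1}(\R^{kd})$.

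A \emph{smooth polynomial} $H$ is a linear combination of variables $\X^{(j)}(h^{\otimes j})$ with $h\in C_c^\infty(\R^d)$. Smooth polynomials form an algebra that is dense in $L^s(\sP)$ for $s<\infty$. We write $H_n$ for the function obtained on replacing each $\X^{(j)}$ by $\X^{(n,j)}$.

\paragraph{Shifts.} For $h\in C_c^\infty(\R^d)$ define operators on $\bigcup_K\cP_K$ by
\[
\partial_zD(\xi)=\xi_zD(\xi-\delta_z),\qquad
\partial_h=n^{-d/2}\sum_zh(z/n)\,\partial_z,\qquad T_h=e^{\partial_h}.
\]
On a field of order $k$, the operator $\partial_h$ integrates one variable of $\Pi f$ against $h$ and multiplies by $k$. So $T_h$ is the discrete form of the shift $\X\mapsto\X+h$.

\section{The cluster process}

A \emph{tensor} of rank $m$ is an element of the $m$-th algebraic tensor power of the space of mean zero local polynomials. We write it as
\[
g=\sum_{\bze\in\Omega_f^m}g(\bze)\,D(\zeta_1)\otimes\dots\otimes D(\zeta_m).
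\]
The generator acts on tensors as the sum of its actions on the factors. The semi-inner product $\iip{g,g'}=\sum_x\ip{g,\tau_xg'}$ extends multiplicatively to tensors. Put
\[
\fE(G)=\iip{G,-\cL G},\qquad [g]_{-1}=\sup\{\iip{g,G}:\ \fE(G)\le1\},
\]
and let $[\cdot,\cdot]_{-1}$ be the associated bilinear form. Again $\theta\fE^0\le\fE\le\fE^0$. By the Riesz theorem, if $[g]_{-1}<\infty$ there are tensors $G_l$ such that
\begin{equation}\label{riesz}
[g+\cL G_l]_{-1}\to0,\qquad\text{and}\qquad\iip{G_l,g'}\to[g,g']_{-1}\quad\text{whenever }[g']_{-1}<\infty .
\end{equation}

The \emph{cluster process} consists of $m$ independent finite processes, each seen modulo translations. Its state space $\mathbb G=(\Omega_f/\Z^d)^m$ has one connected component for each \emph{type} $(|\zeta_1|,\dots,|\zeta_m|)$. We have $\iip{g,G}=\sum_\bze g(\bze)\check G(\bze)$, where $\check G$ ranges over all finitely supported functions on $\mathbb G$ as $G$ ranges over the tensors. By \eqref{dual}, $\fE^0(G)$ is the energy of $\check G$, defined by
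\begin{equation}\label{energy}
\mathrm{En}(W)=\frac12\sum\mu(\zeta_1)\cdots\mu(\zeta_m)\,c^0(\zeta_i,\zeta_i')\,\big(W(\bze')-W(\bze)\big)^2 .
\end{equation}
The sum runs over the jumps $\bze\to\bze'$, in which one cluster $\zeta_i$ changes, modulo $(\Z^d)^m$.

A tensor is \emph{neutral} if its coefficients of each type sum to zero. Then $\iip{g,G}$ is a fixed finite combination of increments of $\check G$, so $[g]_{-1}<\infty$. Every $\cL G$ is neutral, because all $\nu_{\rho'}$ are invariant. The \emph{dipole} of a neutral tensor is
\[
\beta(g)=\sum_{\by\in(\Z^d)^m}g(\delta_{y_1},\dots,\delta_{y_m})\,\by\in\R^{md}.
\]
A tensor is \emph{non-linear} if it involves only clusters with at least two particles. Modulo the kernel of $\iip{\cdot,\cdot}$, tensors of rank one split orthogonally into multiples of $\bar\eta_0$ and non-linear ones, and $\cL\bar\eta_0$ lies in this kernel. Hence, for non-linear $g$, the $G_l$ in \eqref{riesz} can be taken non-linear. For the same reason, inserting a factor $\bar\eta_0$ multiplies $[g]_{-1}^2$ by $v$.

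The currents
\[
J_r=c_{0,r}-c_{r,0}=\alpha p(r)a_{0,r}(\eta_0-\eta_r),\qquad J=\frac12\sum_rrJ_r
\]
are neutral tensors of rank one, and their linear parts lie in the kernel. From $\cL\eta_y=-\sum_r\tau_yJ_r$ and $J_r=-\tau_rJ_{-r}$ we get, for $G$ of rank one,
\begin{equation}\label{dip}
\beta(\cL G)=v^{-1}\sum_yy\,\ip{G,\cL\eta_y}=v^{-1}\iip{G,J}.
\end{equation}
The diffusion matrix is given by the Green--Kubo formula
\begin{equation}\label{GK}
\sD=\frac\alpha2\sum_rp(r)\,\E[a_{0,r}]\;r\otimes r-v^{-1}[J,J]_{-1}=-\beta(J)-v^{-1}[J,J]_{-1}.
\end{equation}
In case (SD) the whole of $J$ lies in the kernel, so the last term vanishes. Expanding the square shows that, for $e\in\R^d$,
\[
v\,e\cdot\sD e=\inf_G\frac12\sum_r\E\Big[c_{0,r}\Big(e\cdot r+\sum_x\big(\tau_xG(\eta^{0,r})-\tau_xG(\eta)\big)\Big)^2\Big].
\]
Comparing with $a\equiv1$, we see that $\sD$ is positive definite in case (SC) as well.

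\section{Main results}

\subsection{Heuristics: the role of the codimension}

Take a test function concentrated near a subspace of $\R^{kd}$ of codimension $c$. By duality, the time correlation of the field is governed by the probability that $k$ particles return to this subspace, which decays like $t^{-c/2}$. Integrate this up to time $n^2$. If $c=1$, macroscopic times dominate, and one expects a functional of $\X$. If $c\ge3$, microscopic times dominate, and one expects a new noise with a model-dependent variance. If $c=2$, all intermediate scales contribute equally, and one expects a new noise whose variance depends only on $v$ and $\sD$. Variables in which the test function is smooth do not move on the short time scales, so they should multiply the noise by a field of lower order.

\subsection{Main theorems}

All statements hold in both cases (SD) and (SC), in every dimension. We begin with smooth test functions.

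\begin{theorem}\label{smooth}
The processes $\X^{(n,k)}$ converge in law to $\X^{(k)}$ in $D([0,T];S'(\R^{kd}))$, jointly for all $k\ge1$.
\end{theorem}

By It\^o's formula, the martingale part of $\X^{(k)}(h^{\otimes k})$ is $k\int\X^{(k-1)}(h^{\otimes(k-1)})\,dN(h)$. In case (SD) this is therefore the theorem of \cite{ACR}, with its limit written as a Wick power.

For a sequence $F=(F_n)$ bounded in $\|\cdot\|_-$ put $I^n_t=\int_0^tF_n(\eta(n^2s))\,ds$ and
\[
\Sigma(F)=\lim_{\lambda\to\infty}\limsup_{n\to\infty}\,2\ip{F_n,(\lambda-n^2\cL)^{-1}F_n}
=\lim_{\lambda\to\infty}\limsup_{n\to\infty}\,\lambda^2\!\int_0^\infty e^{-\lambda t}\,\E(I^n_t)^2\,dt .
\]
This is the variance per unit time at short macroscopic times. Its square root is a seminorm, bounded by $\sqrt2\limsup_n\|F_n\|_-$, which vanishes on sequences bounded in $L^2(\nu)$.

\begin{theorem}\label{main}
Let $F_n=\sum_{j=1}^k\X^{(n,j)}(f_n^{(j)})$, with symmetric $f_n^{(j)}$, be localized for $\|\cdot\|_-$.
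\begin{enumerate}
\item[(i)] Every subsequence has a further subsequence along which $(\X^{(n,1)},I^n)$ converges in law, in $D([0,T];S'(\R^d))\times C[0,T]$, to $(\X,I)$, where
\begin{equation}\label{limit}
I_t=\sum_{j=1}^k\int_0^t\X_s^{(j)}(f^{(j)})\,ds+\sum_{l\ge1}\int_0^tZ_l(\X_s)\,dB^l_s,\qquad
Z_l=\sum_{j=0}^{k-1}\X^{(j)}(z_l^{(j)}).
\end{equation}
Here $f^{(j)}\in H^{-1}(\R^{jd})$ and $z_l^{(j)}\in L^2(\R^{jd})$ are symmetric, $\sum_l\E Z_l^2<\infty$, and the $B^l$ are independent Brownian motions, independent of $\X$. Along this subsequence, for all $h\in C_c^\infty(\R^d)$,
\begin{equation}\label{ident}
\sum_l\E\,Z_l(\X_0+h)^2=\Sigma(T_hF).
\end{equation}
\item[(ii)] Along this subsequence $\Pi f_n^{(k)}\to f^{(k)}$ weakly in $H^{-1}$. The same holds for all orders $j$ in case (SD), and also when $\|F_n\|=o(n)$. If $\|F_n\|=o(n)$, then
\begin{equation}\label{meso}
\Sigma(F)=2\lim_n\sum_{j=1}^kj!\,v^j\,\|\Pi f_n^{(j)}-f^{(j)}\|_{H^{-1}}^2 .
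\end{equation}
In all cases, the $Z_l$ all vanish if and only if all $\Pi f_n^{(j)}$ converge strongly in $H^{-1}$. Their limits are then the $f^{(j)}$.
\item[(iii)] Conversely, every pair $(\X,I)$ of the form \eqref{limit} is the limit for some such sequence $F_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the Cameron--Martin formula and uniqueness of Laplace transforms, \eqref{ident} determines $\sum_lZ_l^2$. Together with the $f^{(j)}$, this determines the law of $(\X,I)$.

If the test functions are supported in a fixed ball, \eqref{var} shows that the hypothesis says only that $\E(I_T^n)^2$ is bounded. Some localization is needed: for a smooth test function translated to infinity, the weak limit and all $\Sigma(T_hF)$ vanish, but $I^n$ does not tend to zero.
\end{remark}

We turn to diagonals. Fix $m\ge1$ clusters $\zeta_i\in\Omega_{k_i}$ with $k_i\ge2$, and a number $q\ge0$ of free particles. The order is $k=q+\sum_ik_i$ and the codimension is $c=d\sum_i(k_i-1)$. Put
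\[
\sN_n(0)=1,\qquad\sN_n(1)=\sqrt n,\qquad\sN_n(2)=\frac n{\sqrt{\log n}},\qquad\sN_n(c)=n\quad(c\ge3).
\]
For $\varphi\in C_c^\infty(\R^{md}\times\R^{qd})$, symmetric in its last $q$ variables, the diagonal field is
\[
Q^{(q)}_n(\varphi)=\sN_n(c)\,n^{-(m+q)d/2}\sum_{\bz,\by}\varphi(\bz/n,\by/n)\,D\Big(\sum_{i=1}^m\tau_{z_i}\zeta_i+\sum_{l=1}^q\delta_{y_l}\Big).
\]
Let $g=D(\zeta_1)\otimes\dots\otimes D(\zeta_m)$. For a permutation $\varsigma$ of $\{1,\dots,m\}$ put $\psi^\varsigma(\bz)=\psi(z_{\varsigma(1)},\dots,z_{\varsigma(m)})$, and let $\varsigma$ act in the same way on the coefficients of tensors. For $c\ge2$ define
\[
\fq(\psi)=\sum_\varsigma\kappa_\varsigma\int_{\R^{md}}\psi\,\psi^\varsigma,\qquad
\kappa_\varsigma=\begin{cases}
\dfrac{\prod_ik_i!\,v^{k_i}\,k_i^{-d/2}}{\pi\,(\det\sD)^{1/d}}&\text{if }c=2,\\[3mm]
2\,[g,g^\varsigma]_{-1}&\text{if }c\ge3.
\end{cases}
\]

\begin{theorem}\label{diag}
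Jointly with $\X^{(n,1)}$, and jointly for finitely many $\varphi$, the process $\int_0^tQ_n^{(q)}(\varphi)\,ds$ converges in law in $C[0,T]$.
\begin{enumerate}
\item[(i)] If $c=1$, the limit is $\int_0^t\X_s^{(k)}\big(\varphi(x_1,\by)\,\delta(x_1-x_2)\big)\,ds$.
\item[(ii)] If $c\ge2$, the $\kappa_\varsigma$ are finite and the limit is
\[
\int_0^t\!\!\int_{\R^{md}}\X_s^{(q)}\big(\varphi(\bz,\cdot)\big)\,\mathcal W(ds,d\bz)
\;-\;\mathbf 1_{\{m=1,\,c\ge3\}}\int_0^t\X_s^{(q+1)}(\gamma\cdot\nabla_z\varphi)\,ds .
\]
Here $\mathcal W$ is a centred Gaussian noise, independent of $\X$, white in time, with spatial covariance form $\fq$. The vector $\gamma=v^{-1}[g,J]_{-1}$ vanishes in case (SD).
\end{enumerate}
\end{theorem}

The case $c=2$ consists of one pair in $d=2$, and of one triple or two pairs in $d=1$. The normalization in (ii) is the right one, since $\fq(\psi)>0$ for every non-zero $\psi\ge0$. For $c\ge3$ this follows from $\fq(\psi)=\frac2{m!}\int[\sum_\varsigma\psi^\varsigma(\bz)g^\varsigma]_{-1}^2\,d\bz$.

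\subsection{Strategy of the proof}

We first compute the resolvent on fields of norm $o(n)$ (Section \ref{sdrift}). A compactness argument then gives a Boltzmann--Gibbs principle for arbitrary polynomials (Section \ref{scomp}). We apply it to the carr\'e-du-champ, whose limit is identified through the operators $\partial_h$ (Section \ref{scdc}). After proving tightness, we split $F_n$ into a part approximable by smooth fields and a part whose integral is almost a martingale (Section \ref{schar}). Theorem \ref{diag} then reduces to a computation of second moments.

\section{Proof of Theorems \ref{smooth} and \ref{main}}

\subsection{The drift term}\label{sdrift}

For a tensor $g$ of rank $m$ and $U\in\ell^2(\Z^{md})$ put
\[
S(U;g)=\sum_{\bx\ \mathrm{separated}}U(\bx)\sum_\bze g(\bze)\,D(\bx+\bze),\qquad\bx+\bze:=\sum_i\tau_{x_i}\zeta_i .
\]
Here \emph{separated} means that $|x_i-x_j|>\ell$ for $i\ne j$. The distance $\ell$ is independent of $n$, and is large compared with the range of the rates and the supports of the tensors in use. Then
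\begin{equation}\label{Sprop}
\cL S(U;G)=S(U;\cL G),\qquad\|S(U;G)\|\le C_G\|U\|_{\ell^2}.
\end{equation}
Let $\bar V$ be the extension of $\check V$ to all finite configurations given by Lemma \ref{ext}. If $\bze$ and $\bze'$ have the same type, that lemma gives
\begin{equation}\label{incr}
\sum_\bx\big(\bar V(\bx+\bze')-\bar V(\bx+\bze)\big)^2\le C_{\bze,\bze'}\,\cE(V).
\end{equation}
Hence, for neutral $g$,
\begin{equation}\label{crude}
|\ip{S(U;g),V}|\le C_g\|U\|_{\ell^2}\,\cE(V)^{1/2}.
\end{equation}
Call $U_n$ \emph{slow} if it is bounded in $\ell^2$ and its lattice gradient $\nabla U_n$ tends to zero in $\ell^2$. Summation along lattice lines gives $\sum_{x_i-x_j=z}U^2\le2\|U\|_{\ell^2}\|\nabla U\|_{\ell^2}$. So the restriction of a slow sequence to the non-separated points tends to zero in $\ell^2$, for every $\ell$.

\begin{lemma}\label{twoscale}
Let $g$ be neutral of rank $m$, let $U_n$ be slow with $\|U_n\|_{\ell^2}\le1$, and let $\cE(V_n)\le1$. Then
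\[
\limsup_n\Big|\ip{S(U_n;g),V_n}-\sum_{\bx\in\Z^{md}}U_n(\bx)\,\beta(g)\cdot\nabla\bar V_n(\bx)\Big|\le(m!/\theta)^{1/2}\,[g]_{-1}.
\]
\end{lemma}

\begin{proof}
We consider only the finitely many types that occur in $g$. Put
\[
W_n(\bze)=\sum_\bx U_n(\bx)\,\bar V_n(\bx+\bze),\qquad\bze\in\Omega_f^m .
\]
By \eqref{incr} and slowness, $\ip{S(U_n;g),V_n}=\sum g(\bze)W_n(\bze)+o(1)$, and the increments of $W_n$ within each type are bounded. Take a subsequence that realizes the upper limit and along which these increments converge to those of a function $W$. Translating a cluster amounts to translating $U_n$. Since $U_n$ is slow, the increments of $W$ are invariant under $(\Z^d)^m$, so $\mathrm{En}(W)$ is well defined.

\emph{Step 1: $\mathrm{En}(W)\le m!/\theta$.} Take finitely many inequivalent jumps $\bze\to\bze'$, and a separation distance that is large for them. By Cauchy--Schwarz,
\[
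\big(W_n(\bze')-W_n(\bze)\big)^2\le\sum_{\bx\ \mathrm{separated}}\big(\check V_n(\bx+\bze')-\check V_n(\bx+\bze)\big)^2+o(1).
\]
The jump $\bx+\bze\to\bx+\bze'$ has the same weight in \eqref{dual} as $\bze\to\bze'$ has in \eqref{energy}. Each jump in \eqref{dual} arises at most $m!$ times, since a separated configuration determines its clusters up to their order. The claim follows from $\cE^0(V_n)\le1/\theta$.

\emph{Step 2: periods.} On the type $(1,\dots,1)$ the function $W$ is affine, with slope $\lim_n\sum U_n\nabla\bar V_n$. Its contribution to $\sum gW$ is the dipole term in the statement. From now on set $W=0$ on this type. On any other type, let $\tau$ be a unit translation of one cluster. Then $W(\tau\bze)-W(\bze)$ does not depend on $\bze$. By Lemma \ref{ext}, $\bze$ and $\tau\bze$ are joined by a path of bounded length. Let the diameter of a cluster with at least two particles tend to infinity. The path then leaves every finite set of classes of jumps, so the increments along it tend to zero by Step 1. Hence $W(\tau\bze)=W(\bze)$, and $W$ is a function on $\mathbb G$.

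\emph{Step 3: approximation.} On a lattice $\Z^c$, $c\ge1$, every function of finite energy is a limit in energy of finitely supported functions. Indeed, a function orthogonal to these is harmonic; its partial differences are harmonic and square summable, hence zero. On the type $(k_1,\dots,k_m)$, extend $W$ by Lemma \ref{ext} to a function of finite energy on the lattice $\prod_i(\Z^{k_id}/\Z^d)$. Approximate it there, symmetrize within each cluster, and restrict to admissible points. This gives tensors $G_l$ with $\mathrm{En}(\check G_l-W)\to0$. Since $g$ is neutral and $\fE\le\fE^0$,
\[
\Big|\sum gW\Big|=\lim_l|\iip{g,G_l}|\le[g]_{-1}\,\mathrm{En}(W)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{resolvent}
Let $F_n=\X^{(n,k)}(f_n)$, with $f_n$ symmetric, be bounded in $\|\cdot\|_-$ and satisfy $\|F_n\|=o(n)$. Put $U_n=(1-A)^{-1}\Pi f_n$. For every $\eps>0$ there are $K$ and $O_n\in\cP_K$, orthogonal to $\cP_k$, with $\|O_n\|=O(1/n)$ and
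\[
\limsup_n\|R_nF_n-\X^{(n,k)}(U_n)-O_n\|_+\le\eps .
\]
In case (SD) one can take $O_n=0$.
\end{proposition}

\begin{proof}
The $U_n$ are bounded in $H^1$, and $\|U_n\|_{H^2}=o(n)$. So the first differences of $u_n(\bx)=n^{1-kd/2}U_n(\bx/n)$ are slow. For $g$ of rank one, let $g^{(i)}$ be the tensor of rank $k$ with $g$ in position $i$ and $\bar\eta_0$ elsewhere. We claim that, uniformly over $\cE(V)\le1$,
\begin{equation}\label{current}
\ip{n\cL\X^{(n,k)}(U_n),V}=\sum_{i=1}^k\ip{S(\nabla_iu_n;J^{(i)}),V}+o(1),
\end{equation}
where the vector indices are contracted.

Fix a bond $b$. Moves along $b$ split $\Z^{kd}$ into classes of at most $2^k$ points, and classes with no coordinate in $b$ do not contribute to $\cL_b\sum u_n\Pi D$. Call a class good if it consists of two separated points $\bx,\bx'$, with $x_i'=x_i+r$ for one index $i$. It contributes
\[
\big(u_n(\bx')-u_n(\bx)\big)\,\tau_{x_i}J_r\prod_{l\ne i}\bar\eta_{x_l}.
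\]
Let $Y_b$ be the part of $\sum u_n\Pi D$ that comes from the remaining classes. Their points have two coordinates at bounded distance. By \eqref{dual} and slowness, $\sum_b\cE_b(Y_b)\to0$, so $\sum_b\cE_b(Y_b,V)\to0$. In the sum over $(\bx,i,r)$ each good class is counted twice. By \eqref{crude} we may replace $u_n(\bx')-u_n(\bx)$ by $r\cdot\nabla_iu_n(\bx)$ and drop the condition that $\bx'$ be separated. This proves \eqref{current}.

Let $\delta>0$. By \eqref{riesz}, \eqref{dip} and \eqref{GK}, there is a non-linear $\R^d$-valued $G$ of rank one with
\[
[J+\cL G]_{-1}\le\delta,\qquad|\beta(J+\cL G)+\sD|\le\delta .
\]
In case (SD) take $G=0$. Put $O_n=n^{-1}\sum_iS(\nabla_iu_n;G^{(i)})$. The tensor $\cL(G^{(i)})-(\cL G)^{(i)}$ is neutral, has norm zero and has no part of type $(1,\dots,1)$. Let $\|V_n\|_+\le1$, and apply \eqref{current}, \eqref{Sprop} and Lemma \ref{twoscale} to $nV_n$. We get
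\[
n^2\cE\big(\X^{(n,k)}(U_n)+O_n,V_n\big)=\sum_{\bx,i}\nabla_iu_n\cdot\sD\,\nabla_i(n\bar V_n)+O(\delta)+o(1),
\]
with a constant in $O(\delta)$ that does not depend on $G$. Since $\|U_n\|_{H^2}=o(n)$, the sum equals $\int(-AU_n)V_n^{[k]}+o(1)$, in the notation of Lemma \ref{ext}. Also $\|(\Pi-1)U_n\|_{L^2}\to0$, because $u_n/n$ is slow. Therefore
\[
\ip{\X^{(n,k)}(U_n)+O_n,V_n}_+=\int\Pi f_n\,V_n^{[k]}+O(\delta)+o(1)=\ip{F_n,V_n}+O(\delta)+o(1).
\]
Since $V_n$ and $\delta$ are arbitrary, the proposition follows.
\end{proof}

We record two consequences. First, let $F_n$ be as in the proposition, and let $F_n'\in\cP_{k'}$ be bounded in $\|\cdot\|_-$, with symmetric test function $f_n'$ in order $k$. Then
\begin{equation}\label{pair}
\ip{F_n',R_nF_n}=k!\,v^k\ip{\Pi f_n',\Pi f_n}_{H^{-1}}+o(1),
\end{equation}
provided that $k'\le k$, or $\|F_n'\|=o(n)$, or (SD) holds. Indeed, each of these conditions gives $\ip{F_n',O_n}\to0$. Second, for a Schwartz function $\psi$ put $y_n(\psi)=R_n\X^{(n,k)}((1-A)\psi)$. The proposition and the resolvent equation give
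\begin{equation}\label{yn}
\|y_n(\psi)-\X^{(n,k)}(\psi)\|\to0,\qquad\|n^2\cL y_n(\psi)-\X^{(n,k)}(A\psi)\|\to0 .
\end{equation}

\subsection{Compactness}\label{scomp}

Let $u_n$ be bounded in $L^2(\nu)$ and $u\in L^2(\sP)$. We say that $u_n\to u$ \emph{weakly} if $\ip{u_n,H_n}\to\E[uH]$ for all smooth polynomials $H$. We say that $u_n\to u$ \emph{strongly} if moreover $\|u_n\|\to\|u\|_{L^2(\sP)}$. Since $\|H_n\|\to\|H\|_{L^2(\sP)}$, bounded sequences have weakly convergent subsequences, and inner products of weakly and strongly convergent sequences converge. If $\psi_n\to\psi$ in $L^2$, then $\X^{(n,j)}(\psi_n)\to\X^{(j)}(\psi)$ strongly.

A sequence $u_n$, bounded in $\|\cdot\|_+$, has \emph{geometric tails} if $\|u_n-P_Ku_n\|_+\le C\vartheta^K$ for some $\vartheta<1$ and all $K,n$. In case (SD) we require instead that $u_n$ have bounded degree. The sequence is \emph{tame} if in addition each $P_Ku_n$ is localized for $\|\cdot\|_+$.

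\begin{lemma}\label{tame}
If $F_n\in\cP_k$ is localized for $\|\cdot\|_-$, then $R_nF_n$ is tame. Every tame sequence has a strongly convergent subsequence, and the chaos kernels of the limit belong to $H^1$.
\end{lemma}

\begin{proof}
Let first $a\equiv1$. We may assume that $F_n$ depends only on the sites $|x|\le\Lambda n$. Put $u=R_nF_n\in\cP_k$ and
\[
\chi(\xi)=\min\Big\{1,\ \frac{(\max\{|x|:\xi_x>0\}-\Lambda n)_+}{\Lambda'n}\Big\},\qquad\chi(0)=0 .
\]
Let $\chi u$ be the function with coefficients $\chi\check u$. Since $\ip{u,\chi^2u}_+=\ip{F_n,\chi^2u}=0$, formula \eqref{dual} gives
\[
\|\chi u\|_+^2=\frac{n^2}2\sum_{\xi,\xi'}\mu(\xi)c^0(\xi,\xi')\,\check u(\xi)\check u(\xi')\big(\chi(\xi')-\chi(\xi)\big)^2\le\frac{C_k}{\Lambda'^2}\|u\|^2 .
\]
The function $u-\chi u$ depends only on the sites $|x|\le(\Lambda+\Lambda')n$, so $u$ is localized.

In case (SC) let $\mathsf B=R_n^0\,n^2(\cL-\cL^0)$. This operator has norm at most $1-\theta$ for the norm $\|\cdot\|_+$ of $\cL^0$, and
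\[
R_nF_n=\sum_{i\ge0}\mathsf B^iR_n^0F_n .
\]
The $i$-th term lies in $\cP_{k+iK_0}$. It is localized, by the first case and the finite range of $\cL$. Hence $R_nF_n$ is tame.

If $u_n$ is tame, then for each $j$ the functions $u_n^{[j]}$ of Lemma \ref{ext} are bounded in $H^1$. By localization and Rellich's theorem they are relatively compact in $L^2$. A diagonal argument and the bound on the tails complete the proof.
\end{proof}

\begin{lemma}[Boltzmann--Gibbs principle]\label{BG}
If $Y_n\in\cP_K$ is localized for $\|\cdot\|$ and $Y_n\to Y$ weakly, then $\limsup_n\|Y_n\|_-\le\|Y\|_{L^2(\sP)}$.
\end{lemma}

\begin{proof}
Take a subsequence that realizes the upper limit and along which $R_nY_n\to u$ strongly. Then
\[
\lim\|Y_n\|_-^2=\lim\ip{Y_n,R_nY_n}=\E[Yu],\qquad\|u\|_{L^2(\sP)}=\lim\|R_nY_n\|\le\lim\|Y_n\|_- .\qedhere
\]
\end{proof}

\subsection{The carr\'e-du-champ}\label{scdc}

\begin{proposition}\label{bracket}
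Take finitely many tame sequences. Along a subsequence, there is a non-negative symmetric bilinear form $\cG$ with values in $L^1(\sP)$, defined on the span of these sequences and of their projections $P_K$, with the following properties.
\begin{enumerate}
\item[(a)] If $u,u'$ have bounded degree, then $n^2\Gamma(u_n,u_n')\to\cG(u,u')$ weakly. Moreover $\cG(u-P_Ku)\to0$ in $L^1(\sP)$ as $K\to\infty$, for every $u$.
\item[(b)] If $\X^{(n,1)}$ converges in law to a continuous process $\X$, then jointly with it $\int_0^\cdot n^2\Gamma(u_n,u_n')\,ds$ converges to $\int_0^\cdot\cG(u,u')(\X_s)\,ds$.
\end{enumerate}
\end{proposition}

\begin{proof}
For sequences of bounded degree, \eqref{gam} shows that $n^2\Gamma(u_n,u_n')$ has bounded degree and is localized for $\|\cdot\|$. Extract weak limits for all projections at once. By Lemma \ref{shift}(c), $\E[H^2\cG(u)]=\lim\E[H_n^2\,n^2\Gamma(u_n)]\ge0$ for all smooth $H$, so $\cG(u)\ge0$. Also
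\[
\E\,\cG(u)\le2\limsup_n\|u_n\|_+^2,\qquad\E|n^2\Gamma(u_n,u_n')|\le2\|u_n\|_+\|u_n'\|_+ .
\]
So $\cG$ extends by continuity to the tame sequences, and it suffices to prove (b) for bounded degree. In that case approximate $\cG(u,u')$ in $L^2(\sP)$ by a smooth polynomial $H$. By Lemma \ref{BG} and \eqref{max}, we may replace $n^2\Gamma(u_n,u_n')$ by $H_n$ in the time integral. By Lemma \ref{shift}(c), we may then replace $H_n$ by $H(\X^{(n,1)})$.
\end{proof}

Call a sequence $V_n$ \emph{null} if it is bounded in $\|\cdot\|_+$ and $\|V_n\|\to0$. Let $\cN$ be the space of null sequences with geometric tails. In case (SC) the constants of Lemma \ref{shift}(a) grow polynomially in the degree. So in both cases $\partial_h$ and $\partial_h^*$ act on $\cN$, and \eqref{adj} and \eqref{ccr} extend to $\cN$ by truncation.

Let $F_n\in\cP_k$ be bounded in $\|\cdot\|_-$. We call $w\in\cN$ a \emph{singular part} of $F$ if
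\begin{equation}\label{sing}
\ip{w_n,V_n}_+-\ip{F_n,V_n}\to0\qquad\text{for every null sequence }V_n .
\end{equation}
It suffices to check this for $V_n$ of bounded degree, because $\ip{P_Kw_n,V_n}_+$ depends only on $P_{K+K_0}V_n$.

\begin{lemma}\label{singlem}
Let $w$ be a singular part of $F$. Then $\Sigma(F)=2\limsup_n\|w_n\|_+^2$. Moreover $\partial_hw$ is a singular part of $\partial_hF$, and $\|\partial_h^kw_n\|_+\to0$.
\end{lemma}

\begin{proof}
Put $Y_n=F_n-(1-n^2\cL)w_n$. If $\Sigma(Y)>0$, there are a subsequence and $\lambda_n\to\infty$ such that $\ip{Y_n,V_n}$ stays away from zero for $V_n=(\lambda_n-n^2\cL)^{-1}Y_n$. This sequence is null, which contradicts \eqref{sing}. So $\Sigma(F)=\Sigma((1-n^2\cL)w)$. For fixed $\lambda$ we may replace $(1-n^2\cL)w_n$ by $(\lambda-n^2\cL)w_n$, because $\|w_n\|\to0$. This gives the first claim.

If $V_n$ is null and of bounded degree, so is $\partial_h^*V_n$. By \eqref{adj} and \eqref{sing},
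\[
\ip{\partial_hw_n,V_n}_+=\ip{w_n,\partial_h^*V_n}_++o(1)=\ip{\partial_hF_n,V_n}+o(1).
\]
Finally, $\partial_h^kF_n$ is a bounded sequence of constants, so $\Sigma(\partial_h^kF)=0$.
\end{proof}

\begin{proposition}\label{squares}
Let $w$ be a tame singular part of $F$, and take a subsequence as in Proposition \ref{bracket}. Then $\E\,\cG(w)(\X_0+h)=\Sigma(T_hF)$ for all $h$. Moreover $\cG(w)=\sum_lZ_l^2$, with $Z_l$ as in \eqref{limit}.
\end{proposition}

\begin{proof}
If $Y_n\in\cP_K$ converges weakly to $Y$, Lemma \ref{shift}(c) and the Cameron--Martin formula give
\[
\E[T_hY_n]\to\sum_j\frac{\E[Y\X^{(j)}(h^{\otimes j})]}{j!\,v^j}=\E\,Y(\X_0+h).
\]
Let $u$ be $P_Kw$ or $(P_K-P_{K-1})w$. By \eqref{tilt},
\[
\E\,\cG(u)(\X_0+h)=2\lim_n\|T_hu_n\|_+^2 .
\]
In case (SC), $T_h$ has norm at most $e^{C\sqrt K}$ on $\cP_K$, while the tails of $w$ are geometric. So $\cG(P_Kw)^{1/2}$ is Cauchy in $L^2$ of the shifted law. Likewise the series $\sum_{j,K}\partial_h^j(P_K-P_{K-1})w_n/j!$ converges absolutely in $\|\cdot\|_+$, uniformly in $n$. Let $K\to\infty$ and use Lemma \ref{singlem}:
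\begin{equation}\label{Gh}
\E\,\cG(w)(\X_0+h)=2\lim_n\Big\|\sum_{j<k}\frac{\partial_h^jw_n}{j!}\Big\|_+^2=\Sigma(T_hF).
\end{equation}

Give $\cN$ the semi-inner product $2\lim\ip{\cdot,\cdot}_+$, with the limit taken along a fixed free ultrafilter, and let $\cK$ be the resulting Hilbert space. Take an orthonormal basis $h_1,h_2,\dots\in C_c^\infty$ of $L^2(\R^d)$, and put $\mathsf a_i=\partial_{h_i}$. In $\cK$ the $\mathsf a_i$ commute, $\mathsf a_i^*=\partial_{h_i}^*$, and $[\mathsf a_i,v\mathsf a_j^*]=\delta_{ij}$. By polarization, every product of $k$ operators $\mathsf a_i$ annihilates $w$.

If $\mathsf a_i^{j+1}u=0$, then $\mathsf a_i^j$ annihilates $u-(v\mathsf a_i^*)^j\mathsf a_i^ju/j!$. By induction we get, for each $N$,
\[
w=\sum_{\ba\in\{0,1,\dots\}^N,\ |\ba|<k}(v\mathsf a^*)^\ba\,w^N_\ba,\qquad w^N_\ba\in\bigcap_{i\le N}\ker\mathsf a_i .
\]
The terms are orthogonal, with squared norms $\ba!\,v^{|\ba|}\|w_\ba^N\|_\cK^2$. Let $\mathrm{He}_\ba$ be the Wick monomial with exponents $\ba$ in the variables $\X(h_i)$, and put $Z^N=\sum_\ba\mathrm{He}_\ba\,w^N_\ba$. For $e$ in the joint kernel, the correspondence $\mathrm{He}_\ba\,e\mapsto(v\mathsf a^*)^\ba e$ is an isometry, and it turns differentiation in the direction $h_i$ into $\mathsf a_i$. So \eqref{Gh} equals $\E\|Z^N(\X_0+h)\|_\cK^2$ for $h$ in the span of $h_1,\dots,h_N$. By uniqueness of Laplace transforms,
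\[
\|Z^N\|_\cK^2=\E\big[\cG(w)\mid\X(h_1),\dots,\X(h_N)\big].
\]
The vector $\ba!\,w_\ba^N$ is the orthogonal projection of $\mathsf a^\ba w$ onto the closure of $\bigcap_{i\le N}\ker\mathsf a_i$. These subspaces decrease, so $w_\ba^N$ converges as $N\to\infty$. Iterating \eqref{bessel} gives $\sum_{|\ba|<k}\|\mathsf a^\ba w\|_\cK^2<\infty$. By dominated convergence, $Z^N$ converges in $L^2(\sP;\cK)$ to a $\cK$-valued polynomial $Z$ of degree less than $k$, and $\cG(w)=\|Z\|_\cK^2$. Let $Z_l$ be its coordinates in an orthonormal basis of the separable subspace in which it takes values.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{tight}
Let $u_n$ be tame and in the domain of $\cL$. Then $M^{u_n}$, $\int_0^\cdot n^2\cL u_n\,ds$ and $u_n(\eta(n^2\,\cdot))$ are tight, with continuous limit points. The variables $(M_T^{u_n})^2$ and $\int_0^Tn^2\Gamma(u_n)\,ds$ are uniformly integrable.
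\end{lemma}

\begin{proof}
Since $\E\sup_t(M_t^u)^2\le8T\|u\|_+^2$, we may assume that $u_n$ has bounded degree when treating the martingales. By \eqref{gam}, the density of the bracket is bounded in $L^2$, so the brackets are tight in $C[0,T]$. By \eqref{jumps}, the expected sum of the fourth powers of the jumps is $O(n^{-2})$. Hence $M^{u_n}$ is tight with continuous limit points \cite[VI.4.13 and VI.3.26]{JS}. It is bounded in $L^4$ by the Burkholder--Davis--Gundy inequality. The same holds for $\hat M^{u_n}$. The other two processes are handled by \eqref{fb} and Dynkin's formula.
\end{proof}

\subsection{Characterization of limit points}\label{schar}

\begin{proposition}\label{mart}
Theorem \ref{smooth} holds. Moreover, let $w$ be tame, null and in the domain of $\cL$. Along a subsequence, $(\X^{(n,1)},M^{w_n})$ converges in law to $(\X,M)$. Given $\X$, the process $M$ is centred Gaussian with independent increments and variance $\int_0^t\cG(w)(\X_s)\,ds$. The same holds for finitely many sequences $w$, with covariances given by the bilinear form $\cG$.
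\end{proposition}

\begin{proof}
For a Schwartz function $\psi$ the sequence $\X^{(n,k)}(\psi)$ is tame. By Lemma \ref{tight} and Mitoma's theorem \cite{Mit}, all the fields and $M^{w_n}$ are jointly tight. Take a limit point, and write $\X$ for the limit of the first field and $M$ for that of the martingale. Each $\X_t$ has law $\sP$. By Lemma \ref{shift}(c), the limit of the $k$-th field is the $k$-th Wick power of $\X$. By \eqref{yn},
\[
\X_t^{(k)}(\psi)-\X_0^{(k)}(\psi)-\int_0^t\X_s^{(k)}(A\psi)\,ds
\]
is the limit of $M^{y_n(\psi)}$. It is therefore a martingale in the filtration of $(\X,M)$. Comparing $k=1$ and $k=2$ through It\^o's formula shows that $N(h)$ in \eqref{OU} has bracket $2vt\int\nabla h\cdot\sD\nabla h$.

Put $y_n=y_n(h)$. By Proposition \ref{bracket} and Lemma \ref{tight}, $M$ is a continuous martingale with bracket $\int\cG(w)(\X_s)\,ds$, and its bracket with $N(h)$ is $\int\cG(w,y)(\X_s)\,ds$. We show that $\cG(w,y)=0$. By continuity we may replace $w$ by $P_Kw$. For a smooth polynomial $H$, the discrete product rule gives
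\[
\E[H_n\,n^2\Gamma(w_n,y_n)]=-2\ip{H_nw_n,n^2\cL y_n}-\E[w_n\,n^2\Gamma(H_n,y_n)]+O(1/n).
\]
The error is a sum of products of three increments, which we bounded by Cauchy--Schwarz and \eqref{jumps}. Since $w_n\to0$ in $L^4(\nu)$, both terms on the right vanish, by \eqref{yn} and \eqref{gam}. The left side tends to $\E[H\,\cG(w,y)]$, because by H\"older's inequality the truncations of $y$ give approximations in $L^{4/3}$. Hence $\cG(w,y)=0$.

Let $\Phi=\exp(i\sum_l\X_{t_l}(h_l))$. By Duhamel's formula, $\sum_l\X_{t_l}(h_l)=\X_0(\psi_0)+Y_T$, where
\[
\psi_s=\sum_{t_l\ge s}e^{(t_l-s)A}h_l,\qquad Y_t=\int_0^tdN_s(\psi_s).
\]
The martingale $Y$ has a deterministic bracket and is orthogonal to $M$. Let $M'=\int\lambda\,dM$ for a deterministic step function $\lambda$. Let $\tau$ be the minimum of $T$ and the first time at which $\ip{M'}$ reaches a given level. Both $\tau$ and $\ip{M'}$ are functionals of $\X$. The complex exponential martingale of $Y_t+M'_{t\wedge\tau}$ is bounded, so
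\[
\E\Big[\Phi\,e^{iM'_\tau+\ip{M'}_\tau/2}\Big]=\E\big[e^{i\X_0(\psi_0)}\big]\,e^{-\ip Y_T/2}.
\]
For $\lambda=0$ this determines the law of $\X$, and proves Theorem \ref{smooth}. Since the right side does not depend on $\lambda$, it also gives $\E[e^{iM'_\tau}\mid\X]=e^{-\ip{M'}_\tau/2}$. Now let the level tend to infinity. For several sequences, take $\lambda$ vector-valued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{tame}, along a subsequence
\begin{equation}\label{deff}
R_nF_n\to\sum_{j\ge1}\X^{(j)}\big((1-A)^{-1}f^{(j)}\big)\quad\text{strongly},
\end{equation}
with symmetric $f^{(j)}\in H^{-1}$. For a symmetric Schwartz function $\psi$ on $\R^{jd}$ we have
\[
j!\,v^j\int f^{(j)}\psi=\lim_n\ip{R_nF_n,\X^{(n,j)}((1-A)\psi)}=\lim_n\ip{F_n,y_n(\psi)}.
\]
By \eqref{pair}, $f^{(j)}=0$ for $j>k$, and the assertions on weak limits in (ii) hold.

Choose smooth polynomials $H^l$ of degree at most $k$ and mean zero whose kernels converge in $H^{-1}$ to the $f^{(j)}$. By \eqref{var}, if $l(n)\to\infty$ slowly enough, then $F_n^{\rm reg}=H_n^{l(n)}$ satisfies
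\[
\lim_l\limsup_n\|F_n^{\rm reg}-H_n^l\|_-=0 .
\]
By \eqref{max} and Theorem \ref{smooth}, $\int_0^tF_n^{\rm reg}ds$ converges, jointly with $\X^{(n,1)}$, to the first sum in \eqref{limit}.

Put $w_n=R_n(F_n-F_n^{\rm reg})$. This sequence is tame. It is null, because by \eqref{yn} the sequence $R_nF_n^{\rm reg}$ also has the strong limit \eqref{deff}. It is a singular part of $F$, because $\ip{F_n^{\rm reg},V_n}\to0$ for every null $V_n$. Dynkin's formula gives
\[
\int_0^t(F_n-F_n^{\rm reg})\,ds=M_t^{w_n}+\int_0^tw_n\,ds-w_n(\eta(n^2t))+w_n(\eta(0)).
\]
The last three terms tend to zero for each $t$, and hence uniformly in probability, by Lemma \ref{tight}. Propositions \ref{mart} and \ref{squares} now give \eqref{limit} and \eqref{ident}.

(ii) We have $\sum_l\E Z_l^2=\Sigma(F)=2\lim_n\|F_n-F_n^{\rm reg}\|_-^2$. If $\|F_n\|=o(n)$, apply \eqref{pair} to $F_n-H_n^l$ and let $l\to\infty$ to get \eqref{meso}. If $\Sigma(F)=0$, then \eqref{var} gives $\Pi f_n^{(j)}\to f^{(j)}$ strongly. Conversely, if the $\Pi f_n^{(j)}$ converge strongly, then $F_n$ is approximated in $\|\cdot\|_-$ by sequences bounded in $L^2(\nu)$, so $\Sigma(F)=0$.

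(iii) Suppose first that all kernels in \eqref{limit} belong to $C_c^\infty$, and that only finitely many are non-zero. Fix a non-zero $\chi\in C_c^\infty(\R^d)$. With $x^1$ the first coordinate of $x$, put
\[
e_{n,l}(x)=c_l\,n^{1/4}\cos(l\,n^{1/4}x^1)\,\chi(x),\qquad
f_n^{(j)}=f^{(j)}+\sum_l\mathrm{Sym}\big(e_{n,l}\otimes z_l^{(j-1)}\big),
\]
where $c_l$ is chosen so that $2v\|e_{n,l}\|_{H^{-1}}^2\to1$. Then $\|F_n\|=O(n^{1/4})$, $\|(\Pi-1)f_n^{(j)}\|_{L^2}\to0$, and $f_n^{(j)}\to f^{(j)}$ weakly. Terms with different $l$, or with the oscillation in different variables, have asymptotically disjoint Fourier supports. So \eqref{meso} gives $\Sigma(F)=\sum_l\E Z_l^2$. Since $\int e_{n,l}h\to0$, the sequence $T_hF_n$ has the same form with $Z_l(\cdot+h)$ in place of $Z_l$, up to terms bounded in $L^2(\nu)$. By (i) and (ii), the limit is \eqref{limit}.

This construction is linear in $(f,Z)$, and \eqref{pair} gives
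\[
\lim_n\|F_n\|_-^2=\sum_jj!\,v^j\|f^{(j)}\|_{H^{-1}}^2+\frac12\sum_l\E Z_l^2 .
\]
For general $(f,Z)$, approximate in this norm and take a slowly growing diagonal sequence, as for $F_n^{\rm reg}$. The result is localized, and it has the required limit by \eqref{max}.
\end{proof}

\section{Proof of Theorem \ref{diag}}

\subsection{Reduction to second moments}

A \emph{diagonal} is a subspace of $\R^{kd}$ defined by equalities between some of the $x_i$.

\begin{lemma}\label{trace}
Let $\Delta$ be a diagonal of codimension $c\ge0$, and let $L\ge1$. Suppose that $|f|\le n^{c/2}L^{-c}$, and that $f(\bx/n)=0$ unless $|\bx|\le\Lambda n$ and $\mathrm{dist}(\bx,\Delta)\le\Lambda L$. Then
\[
\|f\|_{H^{-1}}^2\le C_\Lambda\,n^{-2}\int_0^\infty e^{-t/n^2}(L^2+t)^{-c/2}\,dt .
\]
For $L=1$ this is $O(\sN_n(c)^{-2})$. For $c\ge3$ it is $O(n^{-2}L^{2-c})$.
\end{lemma}

\begin{proof}
Let $\mathsf p_t$ be the semigroup of simple random walk on $\Z^{kd}$, and read $f$ as a function of $\bx$. Then
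\[
\|f\|_{H^{-1}}^2\le Cn^{-kd-2}\,\|f\|_{\ell^1}\int_0^\infty e^{-t/n^2}\,\|\mathsf p_tf\|_\infty\,dt,\qquad\|f\|_{\ell^1}\le Cn^{kd-c/2}.
\]
Condition on one particle in each block of $\Delta$. For the walk to be in the support of $f$, each of the other $c$ coordinates must lie in an interval of length $CL$. So $\|\mathsf p_tf\|_\infty\le Cn^{c/2}(L^2+t)^{-c/2}$.
\end{proof}

Label the particles of the clusters, and write $Q_n^{(q)}(\varphi)=n^{-kd/2}\sum_\bx e_n(\bx/n)D(\bx)$. The function $e_n$ equals $\sN_n(c)n^{c/2}\varphi$ on the translate of a diagonal of codimension $c$ by a fixed lattice vector, and vanishes elsewhere. The test function $\Pi f_n$ is the symmetrization of the restriction of $e_n$ to admissible points. By Lemma \ref{trace} and \eqref{var}, Theorem \ref{main} applies.

The terms in which two of the points $z_i,y_l$ are within a fixed distance have norm
\[
O\big(n^{-d/2}\sN_n(c)/\sN_n(c+d)\big)=o(1)
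\]
in $H^{-1}$. We may add or remove them freely; they include all non-admissible terms.

Let $c\ge2$. The terms of $\partial_hQ_n^{(q)}(\varphi)$ in which a particle is removed from a cluster have norm $O(n^{-d/2}\sN_n(c)/\sN_n(c-d))$. This is $O((\log n)^{-1/2})$ for $c=2$, and it is smaller for $c\ge3$. Hence
\[
\Big\|T_hQ_n^{(q)}(\varphi)-\sum_{i=0}^qQ_n^{(i)}(\varphi_i)\Big\|_-\to0,
\]
where $\varphi_i$ is $\binom qi$ times the integral of $\varphi$ against $h$ in $q-i$ of the free variables. In the same way, the shift by $h$ turns $\X^{(q)}(\varphi(\bz,\cdot))$ into $\sum_i\X^{(i)}(\varphi_i(\bz,\cdot))$. We will show that, along every subsequence,
\begin{equation}\label{goal}
\Sigma\Big(\sum_iQ^{(i)}(\varphi_i)\Big)=\sum_ii!\,v^i\int_{\R^{id}}\fq\big(\varphi_i(\cdot,\by)\big)\,d\by .
\end{equation}
By \eqref{ident} this gives $\sum_lZ_l^2=\fq\big(\bz\mapsto\X^{(q)}(\varphi(\bz,\cdot))\big)$, which is the density of the bracket of the stochastic integral in the theorem. Joint convergence for several $\varphi$ then follows by polarization and Proposition \ref{mart}. So it remains to prove \eqref{goal} and to find the $f^{(j)}$.

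\subsection{Codimensions one and two}

Here $\|e_n\|_{L^2}=O(\sN_n(c))=o(n)$. Put $\delta_n=(\sN_n(c)/n)^{1/2}$. The frequencies $|\omega|>\delta_nn$ contribute $O(\delta_n)$ to $\|e_n\|_{H^{-1}}$. Let $\mathsf S:\R^{kd}\to\R^{(m+q)d}$ add up the frequencies within each cluster. For $|\omega|\le\delta_nn$, Poisson summation gives
\begin{equation}\label{fourier}
\hat e_n(\omega)=\sN_n(c)\,n^{-c/2}\,\big(1+O(\delta_n)\big)\,\hat\varphi(\mathsf S\omega),
\end{equation}
up to an error smaller than any power of $n$.

If $c=1$, then $\hat\varphi\circ\mathsf S$ is the Fourier transform of $\varphi(x_1,\by)\delta(x_1-x_2)$, which belongs to $H^{-1}$. By \eqref{fourier}, $e_n$ converges strongly to this distribution. Part (i) follows from Theorem \ref{main}(ii).

If $c=2$, the prefactor in \eqref{fourier} is $(\log n)^{-1/2}$. So $e_n\to0$ weakly, and all $f^{(j)}$ vanish. By \eqref{meso}, different orders contribute separately to \eqref{goal}, and
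\[
\Sigma\big(Q^{(q)}(\varphi)\big)=\lim_n\frac{2v^k}{\log n}\sum_{\varsigma}\int_{|\omega|\le\delta_nn}
\frac{\hat\varphi(\mathsf S\omega)\,\overline{\hat\varphi(\mathsf S\varsigma\omega)}}{1+\sum_i\omega_i\cdot\sD\omega_i}\,\frac{d\omega}{(2\pi)^{kd}},
\]
where $\varsigma$ runs over the permutations of the $k$ particles. If $\varsigma$ does not preserve the partition into clusters and free particles, the planes $\ker\mathsf S$ and $\ker\mathsf S\varsigma$ meet in dimension at most one. The integral is then bounded. Among the other $\varsigma$, exactly $q!\prod_ik_i!$ induce each permutation of the clusters, since for $c=2$ all clusters have the same size.

For these, take as coordinates $\mathsf S\omega$ and all but one of the frequencies in each cluster. The Jacobian is $1$. On $\ker\mathsf S$ the quadratic form in the denominator has matrix $\bigoplus_i(\mathrm{Id}_{k_i-1}+\mathbf 1\mathbf 1^{\mathsf T})\otimes\sD$, with determinant $(\det\sD)^{2/d}\prod_ik_i^d$. So the integral of the reciprocal of the denominator over a fibre of $\mathsf S$ is asymptotic to
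\[
2\pi\log n\;(\det\sD)^{-1/d}\prod_ik_i^{-d/2},
\]
and it is $O(\log n)$ uniformly in the fibre. Dominated convergence and Plancherel's theorem give \eqref{goal}, with the stated $\kappa_\varsigma$.

\subsection{Codimension at least three}

Put $U_n=n^{-(m+q)d/2}\varphi(\cdot/n)$, a slow sequence. For a tensor $G$ of rank $m$ write $\tilde G=G\otimes\bar\eta_0^{\otimes q}$. For each fixed separation distance, $Q_n^{(q)}(\varphi)=nS(U_n;\tilde g)+o(1)$ in $\|\cdot\|_-$.

The tensor $g$ is not neutral, so we subtract a spread-out copy. Let $g^L$ be the average of $D(\bx^1)\otimes\dots\otimes D(\bx^m)$ over the admissible $\bx^i\in[0,L)^{k_id}$. It induces a probability measure on the lattice $\prod_i(\Z^{k_id}/\Z^d)\cong\Z^c$, with density at most $CL^{-c}$. By Lemma \ref{ext}, $[g^L]_{-1}^2$ is bounded by a constant times the Green energy of this measure on $\Z^c$. The same argument applies to $g$. Together with Lemma \ref{trace} this gives
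\[
[g]_{-1}<\infty,\qquad[g^L]_{-1}^2\le CL^{2-c},\qquad\limsup_n\|nS(U_n;\widetilde{g^L})\|_-^2\le CL^{2-c}.
\]
Given $\eps>0$, choose $L$ so that $CL^{2-c}\le\eps^2$. By \eqref{riesz}, choose a non-linear $G$ with $[g+\cL G]_{-1}\le\eps$. The tensor
\[
g'=\tilde g-\widetilde{g^L}+\cL\tilde G
\]
is neutral, and $[g']_{-1}=O(\eps)$. If $m\ge2$, each of its terms has a non-linear factor, so $\beta(g')=0$. If $m=1$, then \eqref{dip} gives $\beta(g')=(\gamma,0,\dots,0)+O(\eps)$.

Put $w_n^\eps=n^{-1}S(U_n;\tilde G)$, a null sequence. Apply Lemma \ref{twoscale} to $g'$ and $nV_n$, where $\|V_n\|_+\le1$, and sum by parts in the dipole term. With \eqref{Sprop} we get
\begin{equation}\label{super}
\limsup_n\big\|Q_n^{(q)}(\varphi)-(1-n^2\cL)w_n^\eps+\mathbf 1_{\{m=1\}}\X^{(n,q+1)}(\gamma\cdot\nabla_z\varphi)\big\|_-=O(\eps).
\end{equation}
Apply $R_n$ and compare with \eqref{deff}. This shows that the first sum in \eqref{limit} is the drift in the theorem.

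By \eqref{super} and Lemma \ref{singlem}, $\Sigma(Q^{(q)}(\varphi))=2\lim_{\eps\to0}\lim_n\|w_n^\eps\|_+^2$. A separated configuration determines its clusters up to their order. So the sequences $w_n^\eps$ that belong to different $q$ are orthogonal for $\ip{\cdot,\cdot}_+$, and different orders again contribute separately to \eqref{goal}. For the same reason,
\[
\lim_n\|w_n^\eps\|_+^2=\lim_n\ip{S(U_n;\tilde G),S(U_n;-\cL\tilde G)}
=\sum_{\varsigma}\fE(\tilde G,\tilde G^\varsigma)\int\varphi\,\varphi^\varsigma,
\]
with $\varsigma$ running over the permutations of the $m+q$ factors. Since $G$ is non-linear, only those $\varsigma$ that preserve the set of free positions contribute. The sum therefore equals $q!\,v^q\sum_\varsigma\fE(G,G^\varsigma)\int\varphi\varphi^\varsigma$, now over the permutations of the $m$ clusters. Finally $\fE(G,G^\varsigma)\to[g,g^\varsigma]_{-1}$ as $\eps\to0$. This proves \eqref{goal} and the theorem.\qed

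\section{Appendix}

\subsection{Moments of polynomials}

For $b=\{x,y\}$ let $\nabla_bu=u-\E[u\mid\eta_x+\eta_y,\ (\eta_z)_{z\notin b}]$.

\begin{lemma}\label{mom}
On $\cP_K$ the norms $L^s(\nu)$, $1\le s<\infty$, are equivalent. The projection $\nabla_b$ preserves $\cP_K$, $\cL_b=\nabla_b\cL_b\nabla_b$, and $\cE_b(u)\asymp\|\nabla_bu\|^2$ on $\cP_K$. In case (SC) the constants in this last relation do not depend on $K$. For $u,u'\in\cP_K$,
\begin{align}
\|n^2\Gamma(u,u')\|&\le C_K\|u\|_+\|u'\|_+,\label{gam}\\
n^2\sum_{x,y}\E\big[c_{x,y}\,(u(\eta^{x,y})-u(\eta))^4\big]&\le C_K\,n^{-2}\|u\|_+^4.\label{jumps}
\end{align}
\end{lemma}

\begin{proof}
The mean zero polynomials $Y$ of degree at most $K$ in $\eta_0$ form a finite-dimensional space. Expanding the fourth power, we find $\delta>0$ such that $\|t+\delta Y\|_{L^4}\le\|t+Y\|$ for all such $Y$ and all real $t$. This hypercontractive inequality tensorizes \cite[Section 3]{MOO}, and gives $\|u\|_{L^4}\le\delta^{-K}\|u\|$ on $\cP_K$. The other exponents follow by interpolation and by applying the bound to powers of $u$.

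The self-adjoint operator $\cL_b^0$ preserves the finite-dimensional space of polynomials of degree at most $K$ in $(\eta_x,\eta_y)$. Its kernel consists of the functions of $\eta_x+\eta_y$. So on $\cP_K$ the projection $\nabla_b$ is a polynomial in $\cL_b^0$. It commutes with $a_{x,y}$, and the claims on $\nabla_b$ follow. In case (SC) the two-site state space is finite.

The function $n^2\Gamma(u,u')$ lies in $\cP_{2K+K_0}$, and its $L^1$ norm is at most $2\|u\|_+\|u'\|_+$. This gives \eqref{gam}. By detailed balance, the term $(x,y)$ in \eqref{jumps} is at most $8\,\E[(c_{x,y}+c_{y,x})(\nabla_bu)^4]\le C_K\|\nabla_bu\|^4$. Finally, $\sum_b\|\nabla_bu\|^4\le C_K\cE(u)^2$.
\end{proof}

\subsection{Extension to non-admissible configurations}

Choose a translation covariant map $\xi\mapsto\xi^*$ from finite configurations to admissible ones, which fixes the admissible ones and moves each particle by at most $|\xi|$. It suffices to move the surplus particles to nearby empty sites. For $V\in L^2(\nu)$ put
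\[
\bar V(\xi)=\check V(\xi^*),\qquad V^{[k]}(\bx/n)=n^{kd/2}\,\bar V(\bx)\quad(\bx\in\Z^{kd}).
\]
Then $\ip{\X^{(n,k)}(f),V}=\int\Pi f\,V^{[k]}$ and $(P_k-P_{k-1})V=\X^{(n,k)}(V^{[k]})/(k!\,v^k)$.

\begin{lemma}\label{ext}
Two elements of $\Omega_k$ whose particles can be matched within a bounded distance are joined by a path of jumps of bounded length. We have
\[
\sum_{\bx\in\Z^{kd}}\bar V(\bx)^2\le C_k\|V\|^2,\qquad
\sum_{\bx\in\Z^{kd}}|\nabla\bar V(\bx)|^2\le C_k\,\cE(V),\qquad
\|\X^{(n,k)}(f)\|_+\le C_k\|f\|_{H^1}.
\]
In the same way, extension and restriction are bounded in energy between a component of $\mathbb G$ and the lattice $\prod_i(\Z^{k_id}/\Z^d)$. The second equivalence in \eqref{var} holds.
\end{lemma}

\begin{proof}
Join matched particles by paths of bonds of bounded length. Each connected component of the union of these paths contains equally many particles of the two configurations. The process on a finite connected graph is irreducible when the number of particles is fixed. Since the union has bounded size, the first claim follows.

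The map $\bx\mapsto\xi^*$ is boundedly many-to-one, and on $\Omega_k$ the non-zero weights in \eqref{dual} are bounded above and below. Each lattice increment of $\bar V$ is a sum of boundedly many increments of $\check V$, and each of these is used boundedly often. This proves the first two inequalities. The third holds because a jump is a bounded lattice displacement. These arguments commute with translations and can be applied to one cluster at a time, so they cover $\mathbb G$.

The first two inequalities give $\|V^{[j]}\|_{H^1}\le C\|V\|_+$, and hence the upper bound on $\|F\|_-$ in \eqref{var}. For the lower bound, test $F$ with $\X^{(n,j)}((1-A)^{-1}\Pi f^{(j)})$.
\end{proof}

\subsection{The shift operators}

Adjoints are taken in $L^2(\nu)$, and $h,h',h_i\in C_c^\infty(\R^d)$. Null sequences were defined in Section \ref{scdc}.

\begin{lemma}\label{shift}
Let $u_n,V_n\in\cP_K$ be null.
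\begin{enumerate}
\item[(a)] On $\cP_K$ the operators $\partial_h$ and $\partial_h^*$ are bounded for $\|\cdot\|$ and $\|\cdot\|_\pm$, uniformly in $n$. In case (SC) their norms are $O(\sqrt K)$. If $h_1,\dots,h_N$ are orthonormal, then
\begin{equation}\label{bessel}
\sum_{i\le N}\|\partial_{h_i}u_n\|_+^2\le C_K\|u_n\|_+^2+o(1).
\end{equation}
Here $C_K$ does not depend on $N$ or the $h_i$, and $C_K=O(K)$ in case (SC).
\item[(b)] As $n\to\infty$,
\begin{gather}
\ip{\partial_hu_n,V_n}_+-\ip{u_n,\partial_h^*V_n}_+\to0,\label{adj}\\
\Big\|v\,[\partial_h,\partial_{h'}^*]\,u_n-u_n\int hh'\Big\|_+\to0,\label{ccr}\\
\E\big[T_h\,n^2\Gamma(u_n)\big]-2\|T_hu_n\|_+^2\to0.\label{tilt}
\end{gather}
\item[(c)] For $Y\in\cP_K$ we have $\E[\partial_h^jY]=v^{-j}\ip{Y,\X^{(n,j)}(h^{\otimes j})}$. For every smooth polynomial $H$, $\|H_n-H(\X^{(n,1)})\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the norms of the $D(\xi)$ we get
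\begin{equation}\label{create}
v\,\partial_z^*D(\xi)=\Big(1+\frac{\sigma\xi_z}\alpha\Big)D(\xi+\delta_z),\qquad
v\,[\partial_z,\partial_z^*]D(\xi)=\Big(1+\frac{2\sigma\xi_z}\alpha\Big)D(\xi).
\end{equation}
So $\sum_z\|\partial_zu\|^2\le C_K\|u\|^2$ on $\cP_K$, with $C_K=K/v$ if $\sigma=-1$. Cauchy--Schwarz and Bessel's inequality give (a) for the norm $\|\cdot\|$.

For $b=\{x,y\}$, the operator $\partial_x+\partial_y$ commutes with $\cL_b^0$. By duality this is the statement that removing a uniformly chosen particle commutes with the two-site dynamics, which is the consistency property of these models \cite{CGR}. Hence $\partial_x+\partial_y$ commutes with $\nabla_b$, and
\[
[\partial_h,\nabla_b]=n^{-d/2}\big(h(y/n)-h(x/n)\big)\,[\partial_y,\nabla_b].
\]
This vanishes for all but $O(n^d)$ bonds. Also, only boundedly many $\partial_z$ fail to commute with $\cL_b$. So on $\cP_K$
\begin{equation}\label{comm}
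n^2\sum_b\|[\partial_h,\nabla_b]u\|^2\le C\|u\|^2,\qquad\|[\partial_h,\cL_b]u\|\le Cn^{-d/2}\|u\|,
\end{equation}
and the same holds for $\partial_h^*$. In case (SC), $C$ does not depend on $K$. Together with Lemma \ref{mom}, the first bound gives (a) for $\|\cdot\|_+$, and by duality for $\|\cdot\|_-$. Expanding the commutator with $\cL=\sum_b\nabla_b\cL_b\nabla_b$, we get
\[
n^2|\ip{V,[\partial_h,\cL]u}|\le C\big(\|V\|\,\|u\|_++n^{-d/2}\|V\|_+\|u\|_++\|V\|_+\|u\|\big),
\]
which proves \eqref{adj}. By \eqref{create}, $v[\partial_h,\partial_{h'}^*]$ multiplies $\check u(\xi)$ by a Riemann sum for $\int hh'$ plus a function of $\xi$. That function is $O(n^{-d})$ and changes by $O(n^{-d-1})$ in a jump. With \eqref{dual} this proves \eqref{ccr}, and also its analogue in $\|\cdot\|$ for bounded sequences.

Next we prove an approximate Leibniz rule. Let $\E_z$ integrate out $\eta_z$. The expression $\partial_z(uu')-u\,\partial_zu'-u'\partial_zu$ vanishes if $u$ or $u'$ does not depend on $\eta_z$. By Lemma \ref{mom} its norm is at most $C\|u-\E_zu\|\,\|u'-\E_zu'\|$. Since $\sum_z\|u-\E_zu\|^2\le K\|u\|^2$,
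\begin{equation}\label{leib}
\|\partial_h(uu')-u\,\partial_hu'-u'\partial_hu\|\le Cn^{-d/2}\|u\|\,\|u'\| .
\end{equation}
On $\cP_K$, the operator $T_h$ is a polynomial in $\partial_h$. So \eqref{comm} holds for $T_h$, and by iterating \eqref{leib}, $T_h$ is multiplicative up to an error of the same order. As $\Gamma_b(u)=\Gamma_b(\nabla_bu)$, we obtain
\[
\E[T_h\Gamma_b(u)]=2\cE_b(T_h\nabla_bu)+O\big(n^{-d/2}\|\nabla_bu\|^2\big).
\]
Multiply by $n^2$, sum over $b$, and exchange $T_h$ and $\nabla_b$ by \eqref{comm}. This gives \eqref{tilt}.

Finally, \eqref{create} gives $(v\partial_h^*)^j1=\X^{(n,j)}(h^{\otimes j})=:X_j$, which is the first part of (c). In particular $\ip{X_1u,V}=v\,\E[\partial_h(uV)]$. By \eqref{leib}, multiplication by $X_1$ equals $v(\partial_h+\partial_h^*)$ on $\cP_K$, up to $O(n^{-d/2})$. The commutation relation now gives, in $L^2(\nu)$,
\[
X_{j+1}=X_1X_j-j\,v\,\|h\|_{L^2}^2\,X_{j-1}+o(1).
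\]
This is the recursion of the Hermite polynomials. Induction on $j$ and Lemma \ref{mom} complete the proof.
\end{proof}

\end{document}
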